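\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\def\bbz{\mathbb{Z}}
\def\bbr{\mathbb{R}}
\def\frakn{\mathfrak{n}}
\def\lra{\longrightarrow}
\def\aut{\mathrm{Aut}}
\def\e{\epsilon}

\begin{document}
\title[Iterated $S^1$-bundles by averaging]
{Iterated $S^1$-bundles are infra-nilmanifolds:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Masuda proved that the total space of an iterated $S^1$-bundle of
height $n$ is homeomorphic to an infra-nilmanifold and has a nilmanifold as a
$2^{n-1}$-fold cover. We give an elementary proof, which yields
diffeomorphisms. On a finite cover we construct a frame of vector fields
spanning a nilpotent Lie algebra, and we integrate it. Mal'cev's theory,
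Seifert rigidity, surgery and the Gromov--Ruh theorem are not used. We also
give a short proof of their theorem that the flat manifolds arising from
iterated $\bbr P^1$-bundles are real Bott manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{iterated $S^1$-bundle} of height $n\ge1$ we mean a tower
\begin{equation}\label{tower}
X_n\lra X_{n-1}\lra\cdots\lra X_1\lra X_0=\{\text{a point}\}
\end{equation}
of smooth fiber bundles with circle fibers, not necessarily principal.
Let $N$ be a simply connected nilpotent Lie group, $F$ a finite subgroup of
$\aut(N)$, and $\pi$ a discrete subgroup of $N\rtimes F$ acting freely and
cocompactly on $N$. The quotient $\pi\backslash N$ is called an
\emph{infra-nilmanifold}, and a \emph{nilmanifold} if $\pi\subset N$.
Our main purpose is to give a simple proof of the following theorem.

\begin{Thm}\label{main1}
For every tower \eqref{tower}, the manifold $X_n$ is diffeomorphic to an
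infra-nilmanifold, and it has a regular cover of degree $2^{n-1}$ which is
diffeomorphic to a nilmanifold.
\end{Thm}

With homeomorphisms in place of diffeomorphisms, this is due to Lee and Masuda
\cite[Theorem~1.1]{LM}. They realize $\pi_1(X_n)$ by an infra-nilmanifold and
then apply topological rigidity theorems, with separate references in
dimensions $3$ and $4$. The smooth statement is also known. Nakayama \cite{Na}
obtains an infra-nil structure from Mal'cev's existence theorem and the Seifert
construction and its rigidity. The shortest earlier proof that we know is
Belegradek's \cite{Be}. He shows by a curvature computation that $X_n$ is
almost flat and invokes the Gromov--Ruh theorem. For towers of principal
bundles he gets a nilmanifold by a second argument, based on Mal'cev's
existence and rigidity theorems. The Gromov--Ruh theorem lies much deeper than
Theorem~\ref{main1}. Indeed, Rong's proof of Gromov's theorem uses the
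principal case as one of its steps \cite[Theorem~4.1]{Ro}.

We find the Lie group on the universal cover of $X_n$ directly. After orienting
the fibers on a finite cover, we choose connection forms whose structure
equations have constant coefficients. The dual vector fields span a nilpotent
Lie algebra, and deck transformations change only their signs. Both assertions
of Theorem~\ref{main1} follow, in all dimensions at once. Besides calculus on
manifolds and covering spaces, we need only the textbook fact that a
finite-dimensional Lie algebra of complete vector fields integrates to a group
action.

Two of the ideas are classical. The use of a connection with invariant
curvature goes back to Palais and Stewart \cite{PS}, who treated principal
torus bundles over tori; an extension to principal bundles over nilmanifolds is
sketched in \cite[Theorem~4.1]{BGS}. Our Lemma~\ref{constant} is a form of
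Nomizu's theorem \cite{No}. We prove it in full, by the familiar device from
Lie algebra cohomology that a complex with an invertible Lie derivative is
acyclic (compare Dixmier's vanishing theorem \cite{Di}). Our contribution is to
carry out these steps on the tower itself, before any Lie group is available,
and to deal with non-principal bundles by one finite average.

The tower \eqref{tower} is an \emph{iterated $\bbr P^1$-bundle} if each $X_k$
is the projectivization $P(\eta_k)$ of a real plane bundle $\eta_k$ over
$X_{k-1}$. If each $\eta_k$ is moreover a sum of two line bundles, then $X_n$
is a \emph{real Bott manifold}. Averaging also gives a short proof of the
second main result of Lee and Masuda \cite[Theorem~1.2]{LM}, in the following
sharper form.

\begin{Thm}\label{main2}
Suppose that \eqref{tower} is an iterated $\bbr P^1$-bundle and that $X_n$ is
homeomorphic to a closed flat Riemannian manifold. Then every $\eta_k$ is a sum
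of two line bundles. In particular, $X_n$ is a real Bott manifold.
\end{Thm}

Section~\ref{sect2} contains two facts about a single $S^1$-bundle. The
connection forms are constructed in Section~\ref{sect3}, and
Theorem~\ref{main1} is deduced in Section~\ref{sect4}. Section~\ref{sect5},
which is independent of these, proves Theorem~\ref{main2}.

\section{$S^1$-bundles}\label{sect2}

We identify functions and forms on the base of a bundle with their pullbacks to
the total space. We write $\iota_V$ for contraction with a vector field $V$ and
$L_V=d\iota_V+\iota_Vd$ for the Lie derivative.

Let $Y\to B$ be an $S^1$-bundle with oriented fibers, and fix a Riemannian
metric on $Y$. Let $V$ be the positively directed vertical vector field whose
norm at each point is the length of the fiber through that point. Its flow
$\phi_t$ runs once around every fiber in time $1$.

\begin{Lemma}\label{circle}
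The following hold.
\begin{enumerate}
\item[$(1)$] There is a $1$-form $\alpha$ on $Y$ such that $\alpha(V)=1$ and
$d\alpha$ is a closed form on $B$.
\item[$(2)$] The operator $f\mapsto Vf$ is invertible on
$C^\infty(Y)/C^\infty(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take any $1$-form $\alpha_0$ with $\alpha_0(V)=1$ and put
$\alpha=\int_0^1\phi_t^*\alpha_0\,dt$. Then $\alpha(V)=1$ and $L_V\alpha=0$.
Hence $d\alpha$ is killed by $\iota_V$ and $L_V$, so it descends to a closed
form on $B$.

(2) Put $Kf=\int_0^1t\,\phi_t^*f\,dt$. Both $V$ and $K$ preserve $C^\infty(B)$,
and integration by parts gives
\[
VKf=KVf=f-\int_0^1\phi_t^*f\,dt\equiv f \pmod{C^\infty(B)}.\qedhere
\]
\end{proof}

\section{Iterated $S^1$-bundles}\label{sect3}

We first orient the fibers in \eqref{tower}. Choose compatible base points and
put $\pi=\pi_1(X_n)$; this group maps onto each $\pi_1(X_k)$. Let
$\e_k\colon\pi\to\pi_1(X_k)\to\{\pm1\}$ be the orientation character of the
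line bundle tangent to the fibers of $X_k\to X_{k-1}$, and set
\[
\Lambda=\ker\e_1\cap\dots\cap\ker\e_n,\qquad F=\pi/\Lambda.
\]
Since $X_1$ is a circle, $\e_1$ is trivial, so $F$ embeds in $\{\pm1\}^{n-1}$.

Let $Y_k\to X_k$ be the regular cover corresponding to the image of $\Lambda$
in $\pi_1(X_k)$. Its deck group is a quotient of $F$, and \eqref{tower} lifts
to $F$-equivariant submersions of closed connected manifolds
\[
Y_n\lra Y_{n-1}\lra\cdots\lra Y_0=\{\text{a point}\}.
\]
These are fiber bundles, and they are surjective on fundamental groups, so
their fibers are connected and hence are circles. By the choice of $\Lambda$ we
can orient the fibers of $Y_k\to Y_{k-1}$, and $g\in F$ multiplies this
orientation by $\e_k(g)$. Let $V_k$ be the vertical field on $Y_k$ defined as
in Section~\ref{sect2} by a metric lifted from $X_k$. Then
\begin{equation}\label{sign}
g_*V_k=\e_k(g)V_k\qquad(g\in F).
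\end{equation}

Let $0\le m\le n$. We call a sequence $\theta_1,\dots,\theta_m$
\emph{triangular} if each $\theta_k$ is a $1$-form on $Y_k$ and
\begin{equation}\label{triangular}
\theta_k(V_k)=1,\qquad
d\theta_k=\sum_{i<j<k}c_{ij}^k\,\theta_i\wedge\theta_j
\quad\text{with constants $c_{ij}^k\in\bbr$.}
\end{equation}
By the first condition and induction, $\theta_1,\dots,\theta_k$ is a coframe on
$Y_k$. By the second, $d$ preserves the algebra $A$ of forms on $Y_m$ having
constant coefficients with respect to $\theta_1,\dots,\theta_m$.

\begin{Lemma}\label{constant}
If $\theta_1,\dots,\theta_m$ is triangular, then every closed form on $Y_m$ is
cohomologous to an element of $A$.
\end{Lemma}

\begin{proof}
Let $\Omega_k=C^\infty(Y_k)\otimes A$ be the space of forms on $Y_m$ whose
coefficients are functions on $Y_k$. These spaces form a chain of subcomplexes
$A=\Omega_0\subset\dots\subset\Omega_m$, and $\Omega_m$ consists of all forms.
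It is enough to show that each $\Omega_k/\Omega_{k-1}$ is acyclic, since a
closed form in $\Omega_k$ is then cohomologous to one in $\Omega_{k-1}$.

Let $E_1,\dots,E_m$ be the dual frame on $Y_m$. Fix $k$ and write
$\iota=\iota_{E_k}$ and $L=d\iota+\iota d$. These operators preserve every
$\Omega_j$. By \eqref{triangular}, $L\theta_j=\iota\,d\theta_j$ is a constant
linear combination of $\theta_1,\dots,\theta_{j-1}$. Thus the derivation $L$
lowers the sum of the indices in a monomial
$\theta_{j_1}\wedge\dots\wedge\theta_{j_p}$, and so it is nilpotent on $A$.
For $f\in C^\infty(Y_k)$ we have $Lf=V_kf$, both sides being the coefficient of
$\theta_k$ in $df$. Therefore $L$ acts on
\[
\Omega_k/\Omega_{k-1}=\bigl(C^\infty(Y_k)/C^\infty(Y_{k-1})\bigr)\otimes A
\]
as $V_k\otimes1+1\otimes L|_A$. The two summands commute, the first is
invertible by Lemma~\ref{circle}~(2), and the second is nilpotent. Hence $L$ is
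invertible on this quotient. It commutes with $d$, so for any cocycle $x$ in
the quotient, $L^{-1}x$ is a cocycle and $x=d(\iota L^{-1}x)$.
\end{proof}

\begin{Prop}\label{coframe}
There is a triangular sequence $\theta_1,\dots,\theta_n$ such that
$g^*\theta_k=\e_k(g)\theta_k$ for all $g\in F$ and all $k$.
\end{Prop}

\begin{proof}
Suppose that $\theta_1,\dots,\theta_{k-1}$ have been found, and let $A$ be
their algebra of forms with constant coefficients. It is preserved by $F$.
Choose $\alpha$ on $Y_k$ as in Lemma~\ref{circle}~(1). By
Lemma~\ref{constant} there is a $1$-form $\beta$ on $Y_{k-1}$ with
$d(\alpha-\beta)\in A$. Put
\[
\theta_k=\frac1{|F|}\sum_{g\in F}\e_k(g)\,g^*(\alpha-\beta).
\]
Then $d\theta_k\in A$ and $g^*\theta_k=\e_k(g)\theta_k$. Since
$(\alpha-\beta)(V_k)=1$, we also have $\theta_k(V_k)=1$ by \eqref{sign}.
\end{proof}

\section{Infra-nilmanifolds}\label{sect4}

We use the following standard theorem (\cite{Pa}; see
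\cite[Theorem~20.16]{Le}). \emph{Let $\frakn$ be a finite-dimensional Lie
algebra consisting of complete vector fields on a manifold, and let $N$ be the
simply connected Lie group with Lie algebra $\frakn$. Then $N$ acts smoothly on
the manifold from the right so that the flow of each $E\in\frakn$ is
$x\mapsto x\cdot\exp(tE)$.}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $E_1,\dots,E_n$ be the frame on $Y_n$ dual to the forms in
Proposition~\ref{coframe}. Since $\theta_k([E_i,E_j])=-d\theta_k(E_i,E_j)$, we
have
\[
[E_i,E_j]=-\sum_{k>j}c_{ij}^kE_k\qquad(i<j).
\]
So the $E_k$ span a nilpotent Lie algebra $\frakn$. Its elements are complete
because $Y_n$ is compact, and hence so are their lifts to the universal cover
$\widetilde X$ of $X_n$. Thus $N$ acts on $\widetilde X$. As the $E_k$ form a
frame, the orbits are open and the stabilizers are discrete. By connectedness
there is one orbit, so an orbit map $N\to\widetilde X$ is a covering, and it is
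a diffeomorphism because $\widetilde X$ is simply connected. We use it to
identify $\widetilde X$ with $N$; the action becomes right multiplication.

A deck transformation $\gamma\in\pi$ satisfies $\gamma_*E_k=\e_k(\gamma)E_k$.
Hence $\gamma_*$ is an automorphism of $\frakn$. Let $\Phi_\gamma$ be the
corresponding automorphism of $N$. The homomorphism
$\gamma\mapsto\Phi_\gamma$ has kernel $\Lambda$, so it embeds $F$ in
$\aut(N)$. Since $\gamma$ carries the flow of $E\in\frakn$ to that of
$\gamma_*E$, the identity $\gamma(xa)=\gamma(x)\Phi_\gamma(a)$ holds for
$a\in\exp\frakn$, and therefore for all $a\in N$. Taking $x=1$ gives
\[
\gamma(a)=\gamma(1)\,\Phi_\gamma(a).
\]
Thus $\pi\subset N\rtimes F$ and $\pi\cap N=\Lambda$. Being the deck group of a
closed manifold, $\pi$ is discrete and acts freely and cocompactly. So
$X_n=\pi\backslash N$ is an infra-nilmanifold and $Y_n=\Lambda\backslash N$ is
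a nilmanifold.

Finally, write $|F|=2^r$, where $r\le n-1$. Let $\Lambda'$ be the preimage of
$2^{n-1-r}\bbz$ under the surjection $\Lambda\to\pi_1(Y_1)\cong\bbz$. It has
index $2^{n-1}$ in $\pi$, and it is normal because $\Lambda$ is normal and
$\pi_1(X_1)$ is abelian. The nilmanifold $\Lambda'\backslash N$ is the required
cover.
\end{proof}

\begin{Rmk}
The proof shows that the holonomy group $F$ acts on $\frakn$ by the matrices
$\mathrm{diag}(1,\e_2(g),\dots,\e_n(g))$. If all the bundles in \eqref{tower}
are principal, then $F$ is trivial and $X_n$ itself is a nilmanifold.
\end{Rmk}

\section{Flat Riemannian iterated $\bbr P^1$-bundles}\label{sect5}

We prove Theorem~\ref{main2} by giving each $\eta_k$ a flat connection and then
deforming its holonomy to diagonal matrices. The second step replaces the
changes of generators made in \cite[Section~6]{LM}.

\begin{Lemma}\label{flat}
Let $\eta$ be a Euclidean plane bundle over a closed aspherical manifold $B$.
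If $\pi_1(P(\eta))$ is virtually abelian, then $\eta$ has a flat metric
connection.
\end{Lemma}

\begin{proof}
Take an abelian normal subgroup $H$ of finite index in $\pi_1(P(\eta))$, and
let $q\colon B'\to B$ be the finite regular cover corresponding to its image in
$\pi_1(B)$. As $B'$ is closed and aspherical, the abelian group $\pi_1(B')$ is
finitely generated and torsion-free. Hence $H\to\pi_1(B')$ splits. Since
$P(\eta)$ and $B$ are aspherical, a splitting is induced by a map
$B'\to P(\eta)$ whose projection to $B$ is homotopic to $q$. By homotopy
lifting, $P(q^*\eta)$ has a section, which we may take to be smooth. So
$q^*\eta$ is an orthogonal sum of two line bundles, and therefore has a flat
metric connection.

Average this connection over the deck group of $q$. In a local orthonormal
frame of a plane bundle, a metric connection is given by one real $1$-form $a$,
and its curvature is $da$. Hence the average is still flat, and it descends to
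$\eta$.
\end{proof}

\begin{Lemma}\label{split}
Let $B$ be a connected manifold whose fundamental group has a presentation
\begin{equation}\label{presentation}
\langle s_1,\dots,s_m\mid s_is_js_i^{-1}=s_j^{\e_{ij}}\ (i<j)\rangle,
\qquad\e_{ij}=\pm1.
\end{equation}
Then a plane bundle over $B$ with a flat metric connection is a sum of two line
bundles.
\end{Lemma}

\begin{proof}
Let $g_i\in\mathrm O(2)$ be the holonomy of $s_i$. Suppose that $g_k^2\ne1$, so
that $g_k$ is a rotation. We claim that the relations still hold when $g_k$ is
replaced by any rotation $R$. For $i<k$ we have $g_iRg_i^{-1}=R^{\det g_i}$,
and the case $R=g_k$ shows that $\det g_i=\e_{ik}$. For $j>k$ the matrix $g_j$
is a rotation, since a reflection would give
$g_j=g_kg_jg_k^{-1}=g_k^2g_j$. So $Rg_jR^{-1}$ does not depend on $R$. This
proves the claim.

We can therefore move $g_k$ to $1$ through representations, keeping the other
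$g_i$ fixed. A path of representations defines a bundle over $B\times[0,1]$, so
the isomorphism class of the bundle is unchanged. After at most $m$ such moves,
$g_k^2=1$ for all $k$. The relations then say that the $g_k$ commute. Commuting
involutions are simultaneously diagonalizable, and so the bundle splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Bieberbach's theorem, the fundamental group of a closed flat manifold is
virtually abelian (see \cite[Chapter~3]{Wo}). Hence so are $\pi_1(X_n)$ and its
quotients $\pi_1(X_k)$. Each $X_k$ is aspherical by the homotopy exact
sequence. Assume inductively that $\pi_1(X_{k-1})$ has a presentation of the
form \eqref{presentation}, as is trivially true for $k=1$. By
Lemmas~\ref{flat} and~\ref{split}, $\eta_k$ is a sum of two line bundles.
Either summand gives a section of $X_k\to X_{k-1}$. Thus
$\pi_1(X_k)=\bbz\rtimes\pi_1(X_{k-1})$, which again has a presentation of the
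form \eqref{presentation}, and the induction continues.
\end{proof}

\end{document}
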